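\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theointro}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{note}[theo]{Notation}

\newcommand{\cP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\uCom}{\operatorname{uCom}}
\newcommand{\id}{\operatorname{id}}

\title[Free unstable algebras by a change of variables]{Free unstable algebras over an operad, by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ikonicoff: if $\star$ is a central commutative operation in an operad $\cP$ over $\F_2$, and $M$ is a connected reduced unstable module, then the free $\star$-unstable $\cP$-algebra on $M$ is, as a graded $\cP$-algebra, free on $\Sigma\Omega M$. The point is that the substitution $Sq_0x\mapsto Sq_0x+x\star x$ extends to an automorphism of the free $\cP$-algebra on $M$. As an application, we find the exact condition on $\star$ under which the conclusion holds.
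\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the multiplicative structure of free unstable algebras over the mod 2 Steenrod algebra.

In the cohomology of a space, the top square $Sq_0x=Sq^{|x|}x$ of a class is its cup square. Ikonicoff \cite{I1} considers the same relation, $Sq_0x=x\star x$, for algebras over any operad $\cP$ equipped with a commutative binary operation $\star$. Imposing it on the free $\cP$-algebra $S(\cP,M)$ on an unstable module $M$ produces the free $\star$-unstable $\cP$-algebra $K_\cP^\star(M)$. The main result of \cite{I1}, applied there to the modules of Brown--Gitler, Carlsson and Campbell--Selick, is the following.

\begin{theointro}[Theorem \ref{main}]
If $\star$ is $\cP$-central and $M$ is connected and reduced, then every graded section of $M\to\Sigma\Omega M$ induces an isomorphism of graded $\cP$-algebras $S(\cP,\Sigma\Omega M)\cong K_\cP^\star(M)$.
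\end{theointro}

For commutative algebras this is classical, and goes back to Serre's description of the cohomology of Eilenberg--MacLane spaces \cite{Se}. We know of two proofs for a general operad. The original one \cite[Section 7]{I1} decomposes $M$ under the iterates of $Sq_0$, rewrites the defining ideal in terms of iterates $\star_k\in\cP(2^k)$ of $\star$, and constructs two mutually inverse morphisms. The sequel \cite{I2} gives a shorter proof, valid over every finite field. There the $\star_k$ are assembled into a morphism of monads $\F[d]\otimes-\to S(\cP,-)$, and the argument rests on the resulting left adjoint from $\F[d]$-modules to $\cP$-algebras and on its lift to $\cP$-algebras in $\F[d]$-modules. The commutative counterpart of this adjoint is the enveloping algebra of a restricted vector space, see \cite[Section 4]{HM}.

Our proof is a single change of variables. The algebra $K_\cP^\star(M)$ is obtained from $S(\cP,M)$ by killing the elements $Sq_0x+x\star x$ for $x\in M$, and $S(\cP,\Sigma\Omega M)$ is obtained by killing the elements $Sq_0x$. The substitution
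\[
Sq_0x\longmapsto Sq_0x+x\star x
\]
is the identity up to longer terms, so it is an automorphism of $S(\cP,M)$, and the two quotients are isomorphic. Neither $Sq_0$ nor $\star$ is iterated, so we do not need the structure of $M$ over $\F[Sq_0]$, the operations $\star_k$, or an auxiliary category. Each hypothesis is used once: centrality gives the presentation, reducedness makes the substitution well defined, and connectedness makes it invertible.

The presentation just mentioned is \cite[Proposition 7.3]{I1}. We reprove it in a few lines from the observation, emphasised in \cite{I2}, that squaring for a central operation is an algebra endomorphism. Triangular substitutions are a standard tool for polynomial rings (see \cite{vdE}); our contribution is to apply one to this theorem. No result of \cite{I1} or \cite{I2} is assumed.

\begin{note}
\leavevmode
\begin{itemize}
\item We work over $\F=\F_2$. We write $\A$ for the Steenrod algebra and $\cU$ for the category of unstable $\A$-modules, those in which $Sq^ix=0$ for $i>|x|$.
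\item A graded vector space is identified with the direct sum of its components, and $Sq_0$ is extended additively to all elements.
\item $\cP$ is an operad in vector spaces, placed in degree $0$, and $\star\in\cP(2)^{\fS_2}$. We write $a\star b$ for $\star(a,b)$. There is no finiteness assumption, and no assumption on $\cP(0)$ or $\cP(1)$.
\end{itemize}
\end{note}

\section{Recollections about algebras over an operad in \texorpdfstring{$\cU$}{U}}\label{secrec}

In this section, we collect the definitions needed to state the theorem. Our references are \cite{Sc} for unstable modules and \cite{LV} for operads.

\subsection*{Unstable modules}

An unstable module $M$ is \emph{connected} if $M^0=0$, and \emph{reduced} if $Sq_0\colon M\to M$ is injective. Every unstable module satisfies the classical relations \cite[Section 1.7]{Sc}
\begin{equation}\label{top}
Sq^{2k}Sq_0x=Sq_0Sq^kx,\qquad Sq^{2k+1}Sq_0x=0.
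\end{equation}
Indeed, for $|x|=n$ and $0<i<2n$, the Adem relation reads
\[
Sq^iSq^nx=\sum_{0\le 2k\le i}\binom{n-k-1}{i-2k}Sq^{n+i-k}Sq^kx,
\]
and instability kills the terms with $2k<i$. The cases $i=0$ and $i\ge2n$ are immediate.

Thus $Sq_0M$ is a submodule. The quotient $M/Sq_0M$ is naturally isomorphic to $\Sigma\Omega M$, where $\Omega$ is left adjoint to the suspension $\Sigma$ \cite[Section 1.7]{Sc}, and we identify the two. A \emph{graded section} is a degree-preserving linear section $s$ of the projection $M\to\Sigma\Omega M$.

\subsection*{Free algebras and ideals}

The free $\cP$-algebra on a graded vector space $V$ is
\[
S(\cP,V)=\bigoplus_{n\ge0}\cP(n)\otimes_{\fS_n}V^{\otimes n}.
\]
Its grading by \emph{degree} comes from $V$. The elements of the $n$-th summand are said to have \emph{length} $n$. Lengths add under the operations of $\cP$.

For a subspace $X$ of a $\cP$-algebra $A$, we write $(X)$ for the ideal generated by $X$. It is spanned by the elements $\mu(a_1,\dots,a_{n-1},x)$ with $n\geq1$, $\mu\in\cP(n)$, $a_j\in A$ and $x\in X$. For a graded subspace $W\subset V$ we have
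\begin{equation}\label{quot}
S(\cP,V)/(W)\cong S(\cP,V/W),
\end{equation}
since a morphism out of either side is a linear map on $V$ that vanishes on $W$.

\subsection*{Unstable algebras}

A \emph{$\cP$-algebra in $\cU$} is an unstable module $A$ with a graded $\cP$-algebra structure that satisfies the Cartan formula
\[
Sq^i\mu(a_1,\dots,a_n)=\sum_{i_1+\dots+i_n=i}\mu(Sq^{i_1}a_1,\dots,Sq^{i_n}a_n).
\]
For $M\in\cU$, this formula makes $S(\cP,M)$ the free $\cP$-algebra in $\cU$ on $M$.

\begin{defi}[\cite{I1}]
\leavevmode
\begin{itemize}
\item A $\cP$-algebra $A$ in $\cU$ is \emph{$\star$-unstable} if $Sq_0a=a\star a$ for all $a\in A$.
\item The operation $\star$ is \emph{$\cP$-central} if, for all $n\ge0$ and $\mu\in\cP(n)$, the following multilinear identity holds in $\cP$:
\begin{equation}\label{central}
\mu(a_1,\dots,a_n)\star\mu(b_1,\dots,b_n)=\mu(a_1\star b_1,\dots,a_n\star b_n).
\end{equation}
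\end{itemize}
\end{defi}

We call $a\mapsto a\star a$ the \emph{squaring} map. It is linear in every $\cP$-algebra, because $a\star b+b\star a=0$.

\section{The free \texorpdfstring{$\star$}{star}-unstable \texorpdfstring{$\cP$}{P}-algebra on an unstable module}\label{secfree}

In this section, we define $K_\cP^\star(M)$, check that its defining relation need only be imposed on $M$, and state the theorem.

\begin{defi}
Let $M$ be an unstable module. Set $T=S(\cP,M)$, and let $r\colon T\to T$ be the degree-doubling linear map
\[
r(t)=Sq_0t+t\star t.
\]
The \emph{free $\star$-unstable $\cP$-algebra} on $M$ is $K_\cP^\star(M)=T/J$, where $J$ is the smallest ideal that contains $r(T)$ and is stable under $\A$. We also set $I=(r(M))$, so that $I\subset J$.
\end{defi}

\begin{prop}\label{pres}
If $\star$ is $\cP$-central, then $K_\cP^\star(M)=T/I$.
\end{prop}

\begin{proof}
We must show that $I$ is stable under $\A$ and contains $r(T)$.

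Let $x\in M$. In the Cartan expansion of $Sq^i(x\star x)$, the terms $Sq^jx\star Sq^kx$ with $j\ne k$ cancel in pairs. Together with \eqref{top}, this gives
\[
Sq^{2k}r(x)=r(Sq^kx),\qquad Sq^{2k+1}r(x)=0.
\]
So $r(M)$ is stable under $\A$, and by the Cartan formula so is $I$.

On $T/I$, both $Sq_0$ and squaring are endomorphisms of the underlying ungraded $\cP$-algebra. For $Sq_0$, take $i=|a_1|+\dots+|a_n|$ in the Cartan formula: instability leaves only the term in which every $i_j=|a_j|$. For squaring, take $b_j=a_j$ in \eqref{central}. These two endomorphisms agree on the image of $M$, which generates $T/I$. Hence they are equal, that is, $r(T)\subset I$.
\end{proof}

\begin{theo}[{\cite[Theorem 6.11]{I1}}]\label{main}
Suppose that $\star$ is $\cP$-central and that the unstable module $M$ is connected and reduced. For every graded section $s\colon\Sigma\Omega M\to M$, the morphism of graded $\cP$-algebras
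\[
\psi_s\colon S(\cP,\Sigma\Omega M)\longrightarrow K_\cP^\star(M)
\]
that sends $b\in\Sigma\Omega M$ to the class of $s(b)$ is an isomorphism.
\end{theo}

\section{Proof of Theorem \ref{main}}\label{secproof}

In this section, $M$ is connected and reduced, $s$ is a graded section, and $T$, $r$ and $I$ are as above. We construct the change of variables and deduce the theorem.

\begin{lemm}\label{change}
There is an automorphism $\theta$ of the graded $\cP$-algebra $T$ such that
\begin{equation}\label{theta}
\theta\bigl(s(b)+Sq_0x\bigr)=s(b)+Sq_0x+x\star x\qquad(b\in\Sigma\Omega M,\ x\in M).
\end{equation}
\end{lemm}

\begin{proof}
Since $M$ is reduced, every element of $M$ equals $s(b)+Sq_0x$ for a unique pair $(b,x)$. So \eqref{theta} defines a degree-preserving linear map $M\to T$, which extends to an endomorphism $\theta$ of the free algebra $T$.

Write $\theta=\id+N$. As $\theta$ adds a term of length $2$ to each generator, multilinearity shows that $N$ sends an element of length $n$ to a sum of elements of length greater than $n$. Since $M$ is connected, only lengths at most $d$ occur in degree $d$. Hence $N^{d+1}=0$ in degree $d$, and $\id+N$ is invertible.
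\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The automorphism $\theta$ maps $Sq_0M$ onto $r(M)$, so it maps the ideal $(Sq_0M)$ onto $I$. With \eqref{quot}, we obtain isomorphisms of graded $\cP$-algebras
\begin{equation}\label{iso}
S(\cP,\Sigma\Omega M)\cong T/(Sq_0M)\xrightarrow[\cong]{\ \theta\ }T/I,
\end{equation}
and $T/I=K_\cP^\star(M)$ by Proposition \ref{pres}. The composite sends $b$ to the class of $\theta(s(b))=s(b)$, so it is $\psi_s$.
\end{proof}

\section{Examples and applications}\label{secex}

In this section, which the proof above does not use, we examine the hypotheses of Theorem \ref{main} and the role of the section. Since Lemma \ref{change} holds for every commutative operation, we can say exactly when the conclusion is true.

\begin{prop}\label{criterion}
Let $\star\in\cP(2)^{\fS_2}$ be arbitrary, and let $M$ be connected and reduced. The graded $\cP$-algebras $K_\cP^\star(M)$ and $S(\cP,\Sigma\Omega M)$ are isomorphic if and only if squaring is a $\cP$-algebra endomorphism of $S(\cP,\Sigma\Omega M)$. In that case every $\psi_s$ is an isomorphism.
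\end{prop}

\begin{proof}
On $K_\cP^\star(M)$, squaring equals the endomorphism $Sq_0$, so the condition is necessary. Conversely, if it holds, then squaring is an endomorphism of $T/I$ by \eqref{iso}, which was obtained without centrality. This is the only consequence of centrality used in the proof of Proposition \ref{pres}. So $T/I=K_\cP^\star(M)$, and \eqref{iso} is $\psi_s$.
\end{proof}

\begin{ex}
Let $\cP$ be the operad of non-unital associative algebras, with $a\star b=ab+ba$. Squaring is zero, hence an endomorphism, in every $\cP$-algebra, and Proposition \ref{criterion} applies to all connected reduced $M$. However, $\star$ is not central, because $abcd+cdab\ne(ac+ca)(bd+db)$ in the free associative algebra. So the case $b_j=a_j$ of \eqref{central} is strictly weaker than centrality, although the two are said to be equivalent in \cite[Remark 7.4]{I1}.
\end{ex}

\begin{ex}
The free unstable module $F(1)$ on a class $\iota$ of degree $1$ has basis $x_k=Sq_0^k\iota$, for $k\ge0$. The change of variables is
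\[
\theta(x_0)=x_0,\qquad\theta(x_{k+1})=x_{k+1}+x_k\star x_k.
\]
For $\star$ central, $K_\cP^\star(F(1))$ is obtained by killing all the new variables except the first, so it is free on $\iota$. This is the case from which the applications of \cite[Section 9]{I1} are derived.
\end{ex}

In the next two examples, $\cP=\uCom$ is the operad of unital commutative associative algebras, and $\star$ is the product.

\begin{ex}
The isomorphism cannot be made natural in $M$. The submodule $M'=Sq_0F(1)$ is connected and reduced, and its inclusion $f\colon M'\to F(1)$ satisfies $\Sigma\Omega f=0$. So $S(\cP,\Sigma\Omega f)$ vanishes in positive degrees, whereas $K_\cP^\star(f)$ sends the degree $2$ generator $y$ of $M'$ to $\iota^2\ne0$.

The isomorphism also depends on $s$. For $M=F(1)\oplus M'$ we have $K_\cP^\star(M)=\F[\iota,y]$. The class of $y$ in $\Sigma\Omega M$ lifts to $(0,y)$ and to $(Sq_0\iota,y)$, and the corresponding maps $\psi_s$ send it to $y$ and to $y+\iota^2$.
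\end{ex}

\begin{ex}
Connectedness cannot be dropped. If $M=\F x$ lies in degree $0$, then $M$ is reduced and $S(\cP,\Sigma\Omega M)=\F$, but $K_\cP^\star(M)=\F[x]/(x+x^2)$ has dimension $2$. Here the substitution $x\mapsto x+x^2$ is defined but not invertible.
\end{ex}

\begin{rema}
The argument carries over to the setting of \cite{I2}, where the field is $\F_q$, the squares are replaced by reduced powers $P^i$ with top operation $P_0$, and $\star\in\cP(q)^{\fS_q}$. The map $a\mapsto\star(a,\dots,a)$ is linear, since $c^q=c$ for $c\in\F_q$ and $\binom qk=0$ in $\F_q$ for $0<k<q$. If $f$ denotes either $P_0$ or this map, then $P^{qk}f=fP^k$, and $P^if=0$ when $q\nmid i$. For $P_0$ this follows from the Adem relations and instability, as for \eqref{top}. For the other map it follows by comparing degrees in
\[
\sum_iP^i\bigl(\star(x,\dots,x)\bigr)=\star\Bigl(\sum_kP^kx,\dots,\sum_kP^kx\Bigr)=\sum_k\star(P^kx,\dots,P^kx).
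\]
Sections \ref{secfree} and \ref{secproof} then apply with $r(x)=P_0x-\star(x,\dots,x)$ and $\theta(s(b)+P_0x)=s(b)+r(x)$. They show that $K_\cP^\star(M)$ is free on $M/P_0M$ when $\star$ is central, $M^0=0$ and $P_0$ is injective.
\end{rema}

\end{document}
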